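\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1.}\par}
\newcommand{\finish}{\begin{flushright}$\blacksquare$\end{flushright}}

\title{\large\textbf{A SHORT PROOF OF THE TRILINEAR RESTRICTION ESTIMATE
WITH THE SHARP TRANSVERSALITY FACTOR}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramos's sharp trilinear restriction estimate for the
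paraboloid in three dimensions. It uses neither Kakeya estimates nor induction
on scales, and it has no logarithmic loss.
\end{abstract}

\section{Introduction}

Consider the piece of paraboloid $S=\{(\xi,\frac12|\xi|^2):\xi\in[0,2]^2\}$,
its surface measure $d\sigma$, and the extension operator
\begin{align*}
\mathfrak{R}^*f(x)=\int_S e^{i(\xi,\tau)\cdot x}f(\xi)\,d\sigma(\xi,\tau),
\qquad x\in\R^3.
\end{align*}
Stein's restriction problem asks for the $L^q$ bounds of this operator. Much of
the work on it has passed through products of extensions from transversal
pieces of $S$: first the bilinear estimates, see Tao \cite{Tao}, and then the
trilinear estimate of Bennett--Carbery--Tao \cite{BCT}, which Bourgain--Guth
\cite{BG} converted into linear bounds. The optimal dependence of the trilinear
estimate on the transversality was found in \cite{Ramos}. Below, $n(\xi)$ is the
unit normal to $S$ at $\xi$, and $f_n$ is supported in the projection of $S_n$
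to the plane.

\begin{theorem}[Ramos]\label{TR}
Suppose that the sets $S_1,S_2,S_3\subset S$ obey
\begin{align}\label{H}
|n(\xi^1)\wedge n(\xi^2)\wedge n(\xi^3)|\sim\theta
\qquad\mbox{on }S_1\times S_2\times S_3.
\end{align}
There are $C$ and $\kappa$, independent of $\theta$, such that for $R\geq2$
\begin{align*}
\Big\|\prod_{n=1}^3\mathfrak{R}^*f_n\Big\|_{L^1(B_R)}
\leq C\theta^{-\frac12}(\log_2R)^\kappa\prod_{n=1}^3\|f_n\|_{L^2}.
\end{align*}
\end{theorem}

Our purpose is to give a much shorter proof. It yields the following global
estimate, which contains Theorem \ref{TR} with $\kappa=0$.

\begin{theorem}\label{MT}
Under the hypothesis \eqref{H},
\begin{align*}
\Big\|\prod_{n=1}^3\mathfrak{R}^*f_n\Big\|_{L^1(\R^3)}
\leq C\theta^{-\frac12}\prod_{n=1}^3\|f_n\|_{L^2},
\end{align*}
where $C$ depends only on the implicit constants in \eqref{H}.
\end{theorem}

The power of $\theta$ cannot be improved, as was shown in \cite{Ramos}; see also
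Remark \ref{sharp}. Apart from textbook facts, the one result we quote is the
classical solvability of the periodic Monge--Amp\`ere equation, for which see
Li \cite{Li} or Caffarelli--Li \cite{CL}.

\begin{theorem}[Periodic Monge--Amp\`ere equation]\label{MA}
Let $g$ be a smooth positive function of mean one on a flat torus $\T$. There is
a unique $\psi\in C^2(\T)$ of mean zero such that $I+D^2\psi$ is positive
definite and $\det(I+D^2\psi)=g$. This function is smooth.
\end{theorem}

The proof in \cite{Ramos} begins with a trilinear Whitney decomposition. On each
piece, a refined $L^4$ orthogonality gives the estimate on a suitable
parallelepiped. An induction on scales then enlarges the parallelepiped, using at
every step Guth's endpoint multilinear Kakeya theorem \cite{Guth}. We need none
of these four ingredients.

Our method comes from a different line of work. Serre \cite{Serre} used the
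Monge--Amp\`ere equation to estimate determinants of positive divergence-free
tensors. He--Jian \cite{HJ} and Brazitikos--Carbery \cite{BC} obtained endpoint
Kakeya inequalities by optimal transport. The closest work is that of Lewko
\cite{Lewko}, who, following an idea from \cite[Section 4]{OA}, proved the global
endpoint multilinear restriction estimate for the paraboloid. He solves, at each
time, a Monge--Amp\`ere equation whose datum is the total mass density of the
Schr\"odinger waves. We take that idea from these works, and the absence of the
logarithm for fixed $\theta$ is Lewko's result. We know \cite{Lewko} and the
relevant part of \cite{OA} only through the account in \cite{HJ}, which does not
record the dependence on $\theta$. We therefore cannot compare the proofs in
detail, and the computation in Section \ref{SW} may well overlap with theirs.
The functional used there is of interaction Morawetz type, as in
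\cite{CKSTT} and \cite{PV}.

The strategy is to estimate, in place of the product of the three waves $u_n$,
their Wronskian
\begin{align*}
W(u)=\det(u,\partial_1u,\partial_2u),\qquad u=(u_1,u_2,u_3).
\end{align*}
This is a trilinear multiplier whose symbol is essentially the determinant in
\eqref{H}. In Section \ref{SW} we bound it in $L^1$ by the mass and the two
momenta of $u$, with no hypothesis on the frequencies. Used crudely, such a bound
would give only $\theta^{-1}$ in Theorem \ref{MT}. In Section \ref{ST} we observe
that \eqref{H} places the three whole supports in two homothetic rectangles. If
the masses of the waves are weighted by the ratio of the homothety, the bound
becomes
\begin{align*}
\|W(u)\|_{L^1}\lesssim\theta^{\frac12}\prod_{n=1}^3\|f_n\|_{L^2}.
\end{align*}
The symbol is smooth on the scale of those rectangles, so dividing by it costs
only $\theta^{-1}$, and the theorem follows.

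\section{Notation}

Points of $\R^3$ are written $(x,t)$ with $x\in\R^2$. The operators
$\partial_k$, $\nabla$, $\dv$, $\Delta$, $D^2$ and the norm $\|\cdot\|_2$ of a
wave refer to $x$ only. The indices $k,l$ range over $\{1,2\}$.

$A\lesssim B$ means $A\leq CB$, with $C$ depending at most on the constants in
\eqref{H}.

$\<v,w\>=\sum_n\overline{v_n}w_n$ for complex vectors. For real symmetric
matrices, $A:B=\tr(AB)$, and $\cof A$ is the cofactor matrix of $A$.

For $a,b,c\in\R^2$ we put $a\wedge b=a_1b_2-a_2b_1$ and
\begin{align*}
[a,b,c]=(b-a)\wedge(c-a)=a\wedge b+b\wedge c+c\wedge a.
\end{align*}
This is the determinant with rows $(1,a)$, $(1,b)$, $(1,c)$.

$Ef(x,t)=\int e^{i(x\cdot\xi-\frac t2|\xi|^2)}f(\xi)\,d\xi$ is a solution of
\begin{align}\label{Sch}
i\partial_tu+\tfrac12\Delta u=0.
\end{align}

For a vector-valued solution $u=(u_n)$ of \eqref{Sch}, on the plane or on a
torus, we set
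\begin{align*}
M=\sum_n\|u_n\|_2^2,\qquad P_k=\sum_n\|u_n\|_2\|\partial_ku_n\|_2.
\end{align*}
These quantities, like $\|\nabla u\|_2$, do not depend on $t$.

\section{Wronskian estimate}\label{SW}

We work first on a torus, where integration by parts produces no boundary terms,
and then let the periods grow.

\begin{proposition}\label{Ptorus}
Let $\T=\R^2/(L_1\Z\times L_2\Z)$, and let $u:\T\times\R\to\C^3$ be a smooth
solution of \eqref{Sch}. For every $R>0$,
\begin{align*}
\int_{-R}^R\int_\T|W(u)|\leq\Big(\frac M{L_1L_2}\Big)^{\frac12}
\big(L_1P_1+L_2P_2+R\|\nabla u\|_2^2\big).
\end{align*}
\end{proposition}

\begin{proposition}\label{Pplane}
If $f_n\in C_c^\infty(\R^2)$ and $u=(Ef_1,Ef_2,Ef_3)$, then
\begin{align*}
\int_{\R^3}|W(u)|\leq2(MP_1P_2)^{\frac12}.
\end{align*}
\end{proposition}

\proofof{Proposition \ref{Ptorus}}
Append to $u$ a constant fourth component $\varepsilon>0$, and let $W$ still
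denote the Wronskian of the first three. The new $u$ solves \eqref{Sch} and has
no zeros. On the right-hand side only $M$ changes, by $\varepsilon^2L_1L_2$, so
it suffices to treat this $u$ and let $\varepsilon\to0$.

\smallskip
\emph{The conservation laws.} Put
\begin{align*}
\rho=|u|^2,\qquad j_k=\im\<u,\partial_ku\>,\qquad
T_{kl}=\re\<\partial_ku,\partial_lu\>-\tfrac14\partial_k\partial_l\rho.
\end{align*}
Equation \eqref{Sch} gives the usual local conservation of mass and momentum,
\begin{align}\label{cons}
\partial_t\rho+\dv j=0,\qquad\partial_tj_k+\sum_l\partial_lT_{kl}=0.
\end{align}
Let $w_k=\partial_ku-\rho^{-1}\<u,\partial_ku\>u$ be the part of $\partial_ku$
orthogonal to $u$, and let $\Gamma_{kl}=\re\<w_k,w_l\>$, a positive semidefinite
matrix. Since $\<u,\partial_ku\>=\frac12\partial_k\rho+ij_k$, we have Madelung's
splitting
\begin{align}\label{split}
T=\Gamma+\frac{j\otimes j}\rho-\frac\rho4D^2\log\rho.
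\end{align}
By the Cauchy--Binet formula, $|W|^2$ is at most the Gram determinant of
$u,\partial_1u,\partial_2u$, which equals that of $u,w_1,w_2$. Hence
\begin{align}\label{gram}
|W|^2\leq\rho\big(|w_1|^2|w_2|^2-|\<w_1,w_2\>|^2\big)\leq\rho\det\Gamma.
\end{align}

\emph{The weight.} Let $m=M/(L_1L_2)$ be the mean of $\rho$. For each $t$,
Theorem \ref{MA} provides $\psi(\cdot,t)$ with
\begin{align}\label{eqMA}
H:=I+D^2\psi>0,\qquad\det H=\rho/m.
\end{align}
The matrix $B:=\rho H^{-1}=m\cof H$ is positive definite, and its rows are
divergence free because $H$ is locally a Hessian. Thus, for smooth $\chi$,
\begin{align}\label{piola}
B:D^2\chi=\dv(B\nabla\chi).
\end{align}
By Schauder theory this operator is an isomorphism between the mean zero
subspaces of $C^{r+2,1/2}(\T)$ and $C^{r,1/2}(\T)$, for every integer $r\geq0$.
It is also the linearization of $\psi\mapsto m\det(I+D^2\psi)-m$, which maps the
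first subspace into the second. The inverse function theorem and the uniqueness
in Theorem \ref{MA} therefore show that $\psi$ is smooth in $(x,t)$.

On each circle parallel to the $x_k$ axis, $\partial_k\psi$ vanishes somewhere
and has derivative greater than $-1$. So $|\partial_k\psi|\leq L_k$. As
$\int_\T|j_k|\leq P_k$, we get
\begin{align}\label{Vbound}
|V(t)|\leq L_1P_1+L_2P_2,\qquad\mbox{where}\quad
V(t):=\int_\T j\cdot\nabla\psi.
\end{align}

\emph{The derivative of $V$.} By \eqref{cons},
$V'=\int_\T T:(H-I)+\int_\T j\cdot\nabla\partial_t\psi$. Using
$\int_\T\tr T=\|\nabla u\|_2^2$, \eqref{split} and $H/\rho=B^{-1}$, we find
\begin{align*}
V'+\|\nabla u\|_2^2
&=\int_\T\Gamma:H
+\int_\T\big(B^{-1}j\cdot j+j\cdot\nabla\partial_t\psi\big)
-\frac14\int_\T\rho\,H:D^2\log\rho\\
&=:I_1+I_2+I_3.
\end{align*}
For $I_1$, the arithmetic--geometric mean inequality, \eqref{eqMA} and
\eqref{gram} give
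\begin{align*}
\Gamma:H\geq2(\det\Gamma\det H)^{\frac12}\geq2m^{-\frac12}|W|.
\end{align*}
For $I_2$, differentiate \eqref{eqMA} in $t$ and use \eqref{piola} to obtain
$\partial_t\rho=\dv(B\nabla\partial_t\psi)$. By \eqref{cons}, the field
$Z=j+B\nabla\partial_t\psi$ is divergence free, so
$\int_\T Z\cdot\nabla\partial_t\psi=0$. Therefore
\begin{align*}
I_2=\int_\T B^{-1}j\cdot Z=\int_\T B^{-1}Z\cdot Z\geq0.
\end{align*}
For $I_3$, differentiate the logarithm of \eqref{eqMA} twice in $x$. Since
$\partial_k\partial_lH=D^2H_{kl}$,
\begin{align*}
\partial_k\partial_l\log\rho=H^{-1}:D^2H_{kl}-G_{kl},\qquad
G_{kl}=\tr\big(H^{-1}\partial_kH\,H^{-1}\partial_lH\big).
\end{align*}
Here $G$ is the Gram matrix of the symmetric matrices
$H^{-\frac12}(\partial_kH)H^{-\frac12}$, so $H:G\geq0$. By \eqref{piola} and an
integration by parts,
\begin{align*}
4I_3\geq-\sum_{k,l}\int_\T H_{kl}\,\dv(B\nabla H_{kl})
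=\sum_{k,l}\int_\T B\nabla H_{kl}\cdot\nabla H_{kl}\geq0.
\end{align*}
Altogether, $2m^{-\frac12}\int_\T|W|\leq V'+\|\nabla u\|_2^2$. Integrate over
$[-R,R]$ and apply \eqref{Vbound}.
\finish

\proofof{Proposition \ref{Pplane}}
We may assume $u\neq0$, so that $P_1,P_2>0$. Fix $R$. For large $\ell$, take
$L_1=\ell P_2$ and $L_2=\ell P_1$, and let
\begin{align*}
u^\ell(x,t)=\sum_{z\in L_1\Z\times L_2\Z}u(x+z,t),
\end{align*}
a smooth periodic solution of \eqref{Sch}. The functions $u(\cdot,t)$,
$|t|\leq R$, are bounded in the Schwartz space. So for these $t$, both
$u^\ell-u$ and its gradient are $O(\ell^{-10})$ on the fundamental rectangle
centered at the origin. Consequently $W(u^\ell)\to W(u)$ pointwise, and the
quantities $M$, $P_k$, $\|\nabla u\|_2$ of $u^\ell$ tend to those of $u$. The
bound that Proposition \ref{Ptorus} gives for $u^\ell$ thus tends to
$2(MP_1P_2)^{\frac12}$. Apply Fatou's lemma, and then let $R\to\infty$.
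\finish

\section{Trilinear estimate}\label{ST}

The next lemma takes the place of the Whitney decomposition.

\begin{lemma}\label{Lrect}
Let $U_1,U_2,U_3\subset\R^2$ be nonempty compact sets with
$0<|[\xi^1,\xi^2,\xi^3]|\leq\theta$ on $U_1\times U_2\times U_3$. After a
permutation of the sets and a rigid motion of the plane, there are
$\delta_1,\delta_2>0$ and $\mu\geq\frac12$ such that $\mu\delta_1\delta_2=\theta$
and
\begin{align*}
U_1\cup U_2\subset Q,\qquad U_3\subset\mu Q,\qquad
Q:=[-14\delta_1,14\delta_1]\times[-14\delta_2,14\delta_2].
\end{align*}
\end{lemma}

\proofof{Lemma \ref{Lrect}}
For $p,q\in\R^2$ we have $p_2q-q_2p=(-p\wedge q,0)$, and so
\begin{align}\label{pq}
|p_2||q|\leq|p\wedge q|+|p||q_2|.
\end{align}
Let $d_{nn'}$ be the largest distance between a point of $U_n$ and a point of
$U_{n'}$. Order the sets so that $\alpha:=d_{12}\leq\min(d_{13},d_{23})$, and
choose $a\in U_1$, $b\in U_2$ with $|a-b|=\alpha>0$. Let $\beta\geq\alpha/2$ be
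the largest distance from a point of $U_3$ to $a$ or to $b$. Exchanging $U_1$ and
$U_2$ if necessary, we have $\beta=|c-a|$ for some $c\in U_3$. Move $a$ to the
origin and $b$ to $(\alpha,0)$. Then $|\xi|\leq\alpha$ on $U_2$,
$|\xi|\leq2\alpha$ on $U_1$, and $|\xi|\leq\beta$ on $U_3$. It remains to bound
the second coordinate.

If $\xi\in U_3$, then $\alpha|\xi_2|=|[a,b,\xi]|$, so $|\xi_2|\leq\theta/\alpha$.

If $\xi\in U_2$, then \eqref{pq} with $p=\xi$ and $q=c$ gives
$|\xi_2|\leq2\theta/\beta$.

Finally, let $\xi\in U_1$. As $\beta\leq|c-b|+\alpha\leq2d_{23}$, there are
$b'\in U_2$ and $c'\in U_3$ with $|c'-b'|\geq\beta/2$. Take $p=\xi-b'$ and
$q=c'-b'$. We have $|p\wedge q|\leq\theta$, $|p|\leq\alpha$, and
$|q_2|\leq\theta/\alpha+2\theta/\beta\leq5\theta/\alpha$. By \eqref{pq},
$|p_2|\leq12\theta/\beta$, and hence $|\xi_2|\leq14\theta/\beta$.

The lemma follows with $\delta_1=\alpha$, $\delta_2=\theta/\beta$ and
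$\mu=\beta/\alpha$.
\finish

\begin{lemma}\label{LW}
Let $Q$ and $\mu$ be as in Lemma \ref{Lrect}. If $f_1,f_2,f_3$ are smooth and
supported in $Q$, $Q$ and $\mu Q$ respectively, then
\begin{align*}
\int_{\R^3}|W(Ef_1,Ef_2,Ef_3)|\lesssim\theta^{\frac12}\prod_{n=1}^3\|f_n\|_{L^2}.
\end{align*}
\end{lemma}

\proofof{Lemma \ref{LW}}
Both sides are homogeneous in each $f_n$, so we may normalize
$\|f_1\|_{L^2}^2=\|f_2\|_{L^2}^2=1$ and $\|f_3\|_{L^2}^2=\mu^{-1}$. By
Plancherel's theorem,
\begin{align*}
M\lesssim2+\mu^{-1}\lesssim1,\qquad
P_k\lesssim\delta_k+\delta_k+\mu\delta_k\cdot\mu^{-1}\lesssim\delta_k.
\end{align*}
Proposition \ref{Pplane} bounds the integral by a constant times
$(\delta_1\delta_2)^{\frac12}=\theta^{\frac12}\mu^{-\frac12}$, as required.
\finish

\proofof{Theorem \ref{MT}}
The normal over $\xi$ is $(-\xi,1)/J(\xi)$ and $d\sigma=J\,d\xi$, where
$J(\xi)=(1+|\xi|^2)^{\frac12}\sim1$. In particular
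$\mathfrak{R}^*f(x,t)=E(Jf)(x,-t)$, so it is enough to prove the estimate for
$E$. Let $U_n$ be a small compact neighborhood of the projection of $S_n$. After
multiplying $\theta$ by a constant, \eqref{H} gives, for some $c_0\sim1$,
\begin{align}\label{H2}
c_0\theta\leq|[\xi^1,\xi^2,\xi^3]|\leq\theta
\qquad\mbox{on }U_1\times U_2\times U_3.
\end{align}
Convergence in $L^2(U_n)$ implies uniform convergence of the extensions. By
mollification and Fatou's lemma, we may thus assume that $f_n$ is smooth and
supported in $U_n$. A rigid motion in $\xi$ preserves \eqref{H2}, and it composes
all the $|Ef_n|$ with the same measure preserving map of $\R^3$. So we may also
assume the conclusion of Lemma \ref{Lrect}.

Write $A=\operatorname{diag}(\delta_1,\delta_2)$ and
$(\xi^1,\xi^2,\xi^3)=(A\eta^1,A\eta^2,\mu A\eta^3)$. On
$U_1\times U_2\times U_3$ we have $\eta=(\eta^1,\eta^2,\eta^3)\in[-14,14]^6$, and
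\begin{align*}
[\xi^1,\xi^2,\xi^3]=\theta\,p(\eta),\qquad
p(\eta)=\mu^{-1}\eta^1\wedge\eta^2+\eta^2\wedge\eta^3+\eta^3\wedge\eta^1.
\end{align*}
We divide by $p$ through the standard Fourier separation of variables. Fix
$\chi\in C_c^\infty(\R^6)$ equal to $1$ on $[-14,14]^6$, and
$g\in C^\infty(\R)$ with $g(s)=1/s$ for $|s|\geq c_0$. Since $\mu^{-1}\leq2$, the
function $\chi\cdot(g\circ p)$ is supported in a fixed compact set, and each of
its derivatives is bounded uniformly in $\mu$. It therefore equals
$\int K(y)e^{iy\cdot\eta}dy$ with $\|K\|_{L^1(\R^6)}\lesssim1$. By \eqref{H2},
\begin{align}\label{divide}
\theta=[\xi^1,\xi^2,\xi^3]\int_{\R^6}K(y)\prod_{n=1}^3e^{iy^n\cdot\eta^n}\,dy
\qquad\mbox{on }U_1\times U_2\times U_3.
\end{align}
On the other hand, differentiation under the integral sign gives
\begin{align*}
W(Ef_1,Ef_2,Ef_3)=-\int_{\R^6}[\xi^1,\xi^2,\xi^3]
\prod_{n=1}^3e^{i(x\cdot\xi^n-\frac t2|\xi^n|^2)}f_n(\xi^n)\,d\xi^n.
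\end{align*}
Set $f_n^y(\xi^n)=e^{iy^n\cdot\eta^n}f_n(\xi^n)$. This function has the same
support and the same $L^2$ norm as $f_n$. From \eqref{divide} and Fubini's
theorem,
\begin{align*}
\theta\prod_{n=1}^3Ef_n=-\int_{\R^6}K(y)\,W(Ef_1^y,Ef_2^y,Ef_3^y)\,dy.
\end{align*}
Taking $L^1(\R^3)$ norms and applying Lemma \ref{LW} for each $y$, we conclude
that
\begin{align*}
\theta\,\Big\|\prod_{n=1}^3Ef_n\Big\|_{L^1(\R^3)}
\lesssim\theta^{\frac12}\prod_{n=1}^3\|f_n\|_{L^2}.
\end{align*}
\finish

\begin{remark}\label{sharp}
Parabolic scaling shows that $\theta^{-\frac12}$ is optimal. Let $g_1,g_2,g_3$ be
the characteristic functions of the translates of $[0,\frac1{10}]^2$ by $(0,0)$,
$(1,0)$ and $(0,1)$. For $\theta\leq1$, put
$f_n(\xi)=g_n(\theta^{-\frac12}\xi)$. Then \eqref{H} holds,
$\|\prod_nEf_n\|_{L^1}=\theta\|\prod_nEg_n\|_{L^1}\sim\theta$, and
$\prod_n\|f_n\|_{L^2}\sim\theta^{\frac32}$.
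\end{remark}

\end{document}
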